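\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\CP{\mathbb{CP}}
\newcommand\dist{\operatorname{dist}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\LARGE Proper holomorphic embeddings\\[2mm] with prescribed limit sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\noindent{\bf Abstract}\ \
A nonempty compact set in the hyperplane at infinity of $\C^N$ is shown to be the limit set of a closed complex curve if and only if its nonisolated points form a local maximum set. For every $n<N$ we also determine which smooth submanifolds and smoothly bounded closed domains are limit sets of $n$-dimensional subvarieties. When $2\le n\le N-2$ and $N\ge5$, we show that limit sets admit no local characterization.

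\smallskip
\noindent{\bf Keywords:} proper holomorphic embedding, limit set, pseudoconcave set

\noindent{\bf MSC (2020):} Primary 32H02; Secondary 32C25, 32F10}

\section{The main results}

Let $H=\CP^N\setminus\C^N$ be the hyperplane at infinity. The \emph{limit set} of a closed complex subvariety $A\subset\C^N$ of pure dimension $n$, $1\le n<N$, is $A_\infty=\overline A\cap H$. If $A$ is algebraic, then $A_\infty$ is algebraic of dimension $n-1$. If $A$ is a nonalgebraic hypersurface, then $A_\infty=H$ by the theorem of Thullen, Remmert and Stein (see \cite{Chirka}). Higher codimension allows other possibilities. Forstneri\v c \cite{F24} embedded every Stein manifold of dimension $n$ properly in $\C^{2n+1}$ with a linear $\CP^n$ as the limit set, and he raised the problem of characterizing the limit sets of subvarieties of a given dimension. We solve this problem for curves, and for smooth sets in all dimensions.

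Call a closed subset $S$ of an $m$-dimensional complex manifold \emph{$n$-pseudoconcave} if no $\mathcal C^2$ function whose Levi form at a point $p\in S$ has at least $m-n+1$ positive eigenvalues has a local maximum on $S$ at $p$. The empty set and subvarieties of pure dimension $n$ have this property. These are the $(n-1)$-maximum sets of S{\l}odkowski \cite{Slod}. For $n=1$ the test functions are strongly plurisubharmonic, and $S$ is called a \emph{local maximum set}.

Given a nonempty compact set $E\subset H$, we denote by $E'$ the set of its nonisolated points and by $C(E)\subset\C^N$ the union of the complex lines through $0$ with directions in $E$. Put $d_E=\dist(\,\cdot\,,C(E))$.

\begin{theorem}\label{th:curves}
For a nonempty compact set $E\subset H\cong\CP^{N-1}$, $N\ge3$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $E$ is the limit set of a closed complex curve in $\C^N$, possibly singular or reducible.
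\item $E'$ is a local maximum set.
\item There are a domain $X\subset\CP^1$ and a proper holomorphic embedding $f:X\hookrightarrow\C^N$ with $f(X)_\infty=E$.
\end{enumerate}
If $E$ is infinite and $\epsilon>0$, then $f$ in {\rm(c)} can be chosen with $d_E\circ f<\epsilon$.
\end{theorem}

No regularity, connectedness or analytic structure is required of $E$. By the solution of the Levi problem in projective spaces \cite{Tak}, the theorem takes the following form in $\C^3$.

\begin{corollary}
An infinite compact set $E\subsetneq\CP^2$ is the limit set of a closed complex curve in $\C^3$ if and only if $\CP^2\setminus E'$ is Stein.
\end{corollary}

The domain $X$ given by our proof has infinitely many ends when $E$ is infinite. For smooth sets we can prescribe the source, and its dimension is arbitrary. By a \emph{strongly pseudoconvex domain} we mean a relatively compact one with smooth boundary in a Stein manifold.

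\begin{theorem}\label{th:smooth}
Let $1\le n<N$, and let $E\subset H$ be a nonempty compact connected set which is a smooth real submanifold without boundary, or the closure of a smoothly bounded domain. Then $E$ is the limit set of a closed subvariety of $\C^N$ of pure dimension $n$ if and only if it is a complex submanifold of dimension $n-1$ or it is $n$-pseudoconcave.

In the second case, for every strongly pseudoconvex domain $D$ of dimension $n$ and every $\epsilon>0$ there is a proper holomorphic map $f:D\to\C^N$ with $f(D)_\infty=E$ and $d_E\circ f<\epsilon$. It can be chosen to be an immersion if $N\ge 2n$, and an embedding if $N>2n$.
\end{theorem}

For a closed domain, the condition says that the Levi form of its boundary has at least $n$ nonpositive eigenvalues at each point. In contrast to \cite{F24}, arbitrary Stein sources cannot be allowed. For example, a smooth curve $E$ of genus at least $2$ has a Kobayashi hyperbolic neighbourhood in $H$, so by the big Picard theorem it is not the limit set of a proper map $\C\to\C^N$.

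Thus, for curves and for hypersurfaces, being a limit set is a local property. This fails in all other dimensions, with one possible exception.

\begin{theorem}\label{th:nonlocal}
Let $2\le n\le N-2$ and $N\ge5$. There is a compact set $E\subset H$ which is not the limit set of any closed subvariety of $\C^N$ of pure dimension $n$, although it agrees with such a limit set in a neighbourhood of each of its points.
\end{theorem}

We leave open the case $(n,N)=(2,4)$, and also whether every nonempty compact $n$-pseudoconcave set is a limit set when $2\le n\le N-2$.

The closest earlier constructions are those of Hakim \cite{Hakim}, Dor \cite{Dor}, and Drinovec Drnov\v sek and Forstneri\v c \cite{DF07,DF10}. They lift the boundary of the source through the levels of a smooth exhaustion function with enough positive Levi eigenvalues. Here the boundary must also stay near the cone $C(E)$, which in Theorem \ref{th:curves} has no smoothness. We split the boundary into many small curves and prove that the set of points from which such a curve can be carried far out along the cone is pseudoconvex. The local maximum property then shows that this set is large. Repeated splitting of ends appears in Orevkov's embedding of the complement of a Cantor set \cite{Orevkov}, and our use of discs is in the spirit of Poletsky \cite{Poletsky}. For Theorem \ref{th:smooth} we follow the lifting scheme of \cite{Dor,DF10}, but choose the coefficients of the peak functions by Donaldson's method \cite{Donaldson}.

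Throughout, $\langle\cdot,\cdot\rangle$ is the Hermitian product, linear in the first variable, and $\D$ is the unit disc. Holomorphic maps on compact sets are defined in neighbourhoods of them.

\section{A necessary condition}

The following proposition belongs to the classical theory of pseudoconcave singular sets (compare \cite{Tadokoro,Kato}). We include a proof of the form that we need.

\begin{proposition}\label{pr:nec}
Let $A\subset\C^N$ be a closed subvariety of pure dimension $n$, and let $E_0\subset A_\infty$ be the set of points at which $\overline A$ is not analytic. Then $E_0$ is $n$-pseudoconcave in $H$, and $V=A_\infty\setminus E_0$ is empty or a subvariety of $H\setminus E_0$ of pure dimension $n-1$.
\end{proposition}

\begin{proof}
The assertion on $V$ is clear. Suppose that a function $\phi$ violates $n$-pseudoconcavity at $p\in E_0$, with $\phi(p)=0$. Choose coordinates $(x,t)$ centred at $p$ such that $H=\{t=0\}$, $x=(x',x'')\in\C^{N-n}\times\C^{n-1}$, and the Levi form of $\phi$ at $p$ is positive on the $x'$-space. By Taylor's formula there is a polynomial $g_1(x')$, vanishing at $0$, such that $\phi(x)\ge\re g_1(x')+c|x|^2-C|x''|$ near $0$, with $c,C>0$. Hence the map $g=(g_1,g'')$ into $\C^n$, where $g''(x)=x''$, satisfies
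\begin{equation}\label{eq:g}
\re g_1+c|x|^2\le C|g''|\quad\text{on $E_0\cap B$}
\end{equation}
for a small closed ball $B$ about $0$.

After decreasing $c$ and $B$, this inequality survives the addition of a homogeneous cubic map to $g$. Since $0\notin V$ and $\dim V<n$, a generic cubic makes $g$ nonvanishing on $V\cap B$. Then $g$ vanishes on $A_\infty\cap B$ only at $0$. Moreover, $g(A_\infty\cap B)$ contains no neighbourhood of $0$, because $g(E_0\cap B)$ misses an open cone by \eqref{eq:g} and $g(V\cap B)$ has measure zero.

For small $a>0$ the map $\pi=(g,t)$ is proper from $Z=\overline A\cap\{x\in B,\ |g|<a,\ |t|<a\}$ to $W=\{|w|<a,\ |t|<a\}\subset\C^{n+1}$, with $\pi^{-1}(0)=\{p\}$. It is finite on $Z\setminus H$, so $Y=\pi(Z\setminus H)$ is a hypersurface in $W\setminus\{t=0\}$. Its closure does not contain $W\cap\{t=0\}$. By the Thullen--Remmert--Stein theorem, $\overline Y$ is therefore a hypersurface in $W$.

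Choose a linear map $q:\C^{n+1}\to\C^n$ which is finite on $\overline Y$ near $0$. Then $q\circ\pi$ maps a neighbourhood of $p$ in $Z$ properly to a ball $U\subset\C^n$, and it sends the points of $H$ into a proper subvariety of $U$. Over the complement of this subvariety it is a finite branched covering. The elementary symmetric functions of the values of any coordinate on its fibres are bounded, so they extend holomorphically to $U$. The resulting monic equations define an analytic set $A^+$ of dimension at most $n$ near $p$ which contains $A$. Near $p$, the set $A$ is thus a union of irreducible components of $A^+\setminus H$. Hence $\overline A$ is analytic at $p$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:curves}}

Clearly (c) implies (a). A local maximum set has no isolated points, so for $n=1$ Proposition \ref{pr:nec} gives $E_0=(A_\infty)'$. Thus (a) implies (b). It remains to construct $f$.

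We shall obtain injectivity from the following observation. If $f$ is a holomorphic map from a domain in $\CP^1$ to $\C^N$, $N\ge3$, and $w$ is an injective holomorphic function on that domain, then
\begin{equation}\label{eq:generic}
\text{$f+cw$ is an injective immersion for almost every $c\in\C^N$.}
\end{equation}
Indeed, the exceptional $c$ are the values of $-df/dw$ and of $-(f(\zeta)-f(\xi))/(w(\zeta)-w(\xi))$. If $E=\{[v_1],\dots,[v_k]\}$ is finite, the map $\sum_jv_j(\zeta-j)^{-2}+c(\zeta-1)^{-1}$ therefore satisfies (c) for generic $c$. From now on, $E'$ is a nonempty local maximum set.

A \emph{partial curve} is a pair $(K,f)$ of the following kind. The set $K\subset\CP^1$ is the complement of finitely many smoothly bounded Jordan domains with disjoint closures, called the \emph{holes}. The map $f:\CP^1\to\C^N\cup\{\infty\}$ into the one-point compactification is continuous, and it is meromorphic near $K$. The set $f^{-1}(\infty)$ is finite and misses $bK$. When we write $|\tilde f-f|<\epsilon$ on a set, it is understood that the two maps are infinite at the same points of that set.

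\begin{lemma}\label{lem:merg}
Let $(K,f)$ be a partial curve, and let $K\subset L\subsetneq\CP^1$, where $L$ is compact and connected and has finitely many complementary components. Suppose that $f$ is meromorphic in the interior of $L$ and finite on $bL$. For every $\epsilon>0$ there is a partial curve $(\tilde K,\tilde f)$ such that $L$ lies in the interior of $\tilde K$ and $|\tilde f-f|<\epsilon$ on $\CP^1$.
\end{lemma}

\begin{proof}
Subtract the principal parts of $f$ on $L$, apply Mergelyan's theorem, and add them back. This gives a rational map $g$ with $|g-f|<\epsilon$ in a neighbourhood of $L$. Put $\tilde f=f+\chi(g-f)$, where the cutoff function $\chi$ is supported in that neighbourhood and equals $1$ near $L$. The components of $\CP^1\setminus L$ are simply connected. In each of them, take a sufficiently large relatively compact Jordan domain as a hole.
\end{proof}

Fix open sets $T\subset U\subset\C^N$. An open set $O\subset U$ is \emph{good} for $(U,T)$ if the following holds. Given a partial curve $(K,f)$, a hole $\Delta$ with $f(\overline\Delta)\subset O$, and $\epsilon>0$, there is a partial curve $(\tilde K,\tilde f)$ in which $\Delta$ is replaced by finitely many holes $\Delta_i\subset\Delta$, the other holes are unchanged, and
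\[
|\tilde f-f|<\epsilon\ \text{ on }\CP^1\setminus\Delta,\qquad
\tilde f(\overline\Delta)\subset U,\qquad \tilde f(\overline{\Delta_i})\subset T .
\]
The two inclusions are stable under small perturbations, so finitely many holes can be treated one after another. The set $T$ is good, as is every open subset of a good set.

\begin{lemma}\label{lem:good}
The union $G$ of all good sets is good, and $G\cap B$ is pseudoconvex for every open ball $B\subset U$.
\end{lemma}

\begin{proof}
Let $f(\overline\Delta)\subset G$, and choose a coordinate in which $\overline\Delta\subset\C$. Add to $K$ the part in $\overline\Delta$ of a square grid whose lines are transverse to $b\Delta$. Apply Lemma \ref{lem:merg} to this set, retaining the holes other than $\Delta$. If the grid is fine and the approximation is close, then $\overline\Delta$ is still mapped into $G$, and by Lebesgue's covering lemma the closure of each new hole is mapped into a good set. Treating these holes in turn shows that $G$ is good.

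Next, let $\varphi:\overline\D\to U$ be a holomorphic disc whose boundary loop lies in $G$ and is contractible in $G$. We claim that $\varphi(0)\in G$. Choose $r>0$ such that the $r$-neighbourhoods of $\varphi(\overline\D)$ and $\varphi(b\D)$ lie in $U$ and $G$, respectively. Let $O$ be the ball of radius $r$ about $\varphi(0)$, and suppose that $f(\overline\Delta)\subset O$.

Choose a Jordan domain $\Delta'\Subset\Delta$ with real analytic boundary such that $f$ is holomorphic near $\overline\Delta\setminus\Delta'$. Let $\psi$ map $\CP^1\setminus\Delta'$ conformally onto $\overline\D$. In a small neighbourhood of $\CP^1\setminus\Delta'$ put
\[
\tilde f=f+\varphi(\psi^k)-\varphi(0).
\]
For large $k$ this map is close to $f$ on $\CP^1\setminus\Delta$, and it sends $\overline\Delta\setminus\Delta'$ into $U$. Its restriction to $b\Delta'$ is homotopic in $G$ to a multiple of the boundary loop of $\varphi$. Hence it extends continuously over $\Delta'$ with values in $G$. Applying the goodness of $G$ to the hole $\Delta'$ shows that $O$ is good, which proves the claim.

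Composing $\varphi$ with automorphisms of $\D$ gives $\varphi(\overline\D)\subset G$. In particular, suppose that a continuous family of holomorphic discs $\varphi_t:\overline\D\to B$, $t\in[0,1]$, has all boundaries in $G$, and that $\varphi_0(\overline\D)\subset G$. Then all these discs lie in $G$. This is the continuity principle which characterizes pseudoconvexity of $G\cap B$.
\end{proof}

Write $d=d_{E'}$, and set $U_R=\{z\in\C^N: d(z)<1,\ |z|>R\}$ for $R\in\R$.

\begin{lemma}\label{lem:out}
The set $U_R$ is good for $(U,T)=(U_{R-2},U_{R+1})$.
\end{lemma}

\begin{proof}
Let $G$ be as in Lemma \ref{lem:good} and put $F=U\setminus G$. Suppose that there is a point $x\in U_R\cap F$. Write $x=b+y$ with $|b|<1$ and $y\in C(E')\setminus\{0\}$. The set
\[
S=\{s\in C(E'):\langle s,y\rangle=|y|^2\}
\]
is the part of $E'$ in an affine chart. It is therefore a local maximum set in the affine hyperplane containing it. For $s\in S$ we have $|s|\ge|y|>R-1$. Thus $b+\lambda s\in U$ for all $\lambda\ge1$, and $b+\lambda s\in T$ if in addition $\lambda|s|\ge M:=|R|+|y|+2$. It follows that
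\[
\{(\lambda,s)\in[1,\infty)\times S: b+\lambda s\in F\}
\]
is compact, and it contains $(1,y)$. Let $(\lambda_0,s_0)$ be a point of this set with maximal $\lambda_0$. Note that $|s_0|<M$.

The set $Q=\{b+\lambda s:\lambda_0\le\lambda\le\lambda_0+1,\ s\in S,\ |s|\le M\}$ is compact in $U$. Choose $r>0$ such that the balls of radius $4r$ centred on $Q$ lie in $U$. By Lemma \ref{lem:good}, applied to these balls, the continuous function
\[
u=-\log\min\{r,\dist(\,\cdot\,,F)\}
\]
is plurisubharmonic near $Q\cap G$. For $\lambda_0<\lambda\le\lambda_0+1$ the local maximum property of $S$ gives
\[
u(b+\lambda s_0)\le\max\{u(b+\lambda s):s\in S,\ |s|=M\}.
\]
(Smooth $u$ by convolution and add a small multiple of $|s|^2$.) The right side is bounded independently of $\lambda$, since the points involved lie in a compact subset of $T\subset G$. The left side tends to $+\infty$ as $\lambda\searrow\lambda_0$. This contradiction proves that $U_R\subset G$.
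\end{proof}

Every point $z\in U_R$ can be joined within $U_R$ to a point of $C(E')$ of arbitrarily large norm. To see this, write a nearest point of $C(E')$ as $\mu e$, with $\mu\ge0$ and $e\in C(E')$ a unit vector. Then $z-\mu e\perp e$, so we can follow the ray $z+\lambda e$ far out and then shrink the component orthogonal to $e$. In particular, every component of $U_R$ meets the compact subset $C(E')\cap\{|z|=|R|+1\}$, so there are finitely many components.

Represent the isolated points of $E$ by unit vectors $v$, and put $R_v=1/(2d(v))$. These points accumulate only on $E'$, so each set $I_j=\{v:j<R_v\le j+1\}$ is finite. For $v\in I_j$ the circle $\{tv:|t|=R_v\}$ lies in $U_j$. For each integer $j\ge-1$, also choose a finite set $Z_j\subset C(E')\cap U_{j+1}$ which meets every component of $U_{j+1}$ and whose directions are $2^{-j}$-dense in $E'$.

We construct partial curves $(K_j,f_j)$, $j\ge-1$, with the following properties. The number $\epsilon_j>0$ may be chosen arbitrarily once $f_j$ is known.
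\begin{enumerate}[\rm(i)]
\item The map $f_j$ sends the closed holes into $U_j\cup\{\infty\}$, with $d\circ f_j$ bounded away from $1$ there. Every component of $U_j$ meets the image of a hole.
\item $K_j$ lies in the interior of $K_{j+1}$, and $|f_{j+1}-f_j|<\epsilon_j$ on $K_j$.
\item The finite values of $f_{j+1}$ on $K_{j+1}\setminus K_j$ lie in $\{d_E<1,\ |z|>j-2\}$.
\item The set $f_{j+1}(K_{j+1})$ comes within distance $1$ of each point of $Z_j$. For each $v\in I_j$ there is a coordinate disc $\{|\zeta|\le1\}\subset K_{j+1}$ on which $f_{j+1}-R_vv/\zeta$ is bounded.
\item The map $f_{j+1}$ is an injective immersion on $K_{j+1}\setminus f_{j+1}^{-1}(\infty)$.
\end{enumerate}
Start with a closed disc $K_{-1}$ and $f_{-1}=0$. Condition (i) holds since $U_{-1}$ is star-shaped.

Given $(K_j,f_j)$, we first redefine $f_j$ on finitely many small disjoint discs in the holes. By (i), we can choose such discs with finite image in any given component of $U_j$. For each $z\in Z_j$, we make $f_j$ equal to $z$ on a smaller closed disc $B_z$, keeping its values in $U_j$.

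For $v\in I_j$, choose a disc mapped into the component containing $R_vv$, and a point $y\in C(E')\setminus\{0\}$ in this component. Inside the disc take disjoint closed coordinate discs $B_v=\{|\zeta|\le1\}$ and $\{|\xi|\le1\}$. Define $f_j$ on them by
\[
R_vv/\zeta\qquad\text{and}\qquad y/\bar\xi,
\]
respectively. The second map takes values in $(C(E')\cap U_j)\cup\{\infty\}$. Since $U_j$ is invariant under scalars of modulus one, the two boundary loops are inverse to each other up to free homotopy in $U_j$. The boundary loop of the surrounding disc is contractible. Hence $f_j$ extends to the remaining pair of pants with values in $U_j$.

Around each point of $f_j^{-1}(\infty)$ outside $K_j\cup\bigcup_v B_v$, draw a small circle bounding a closed disc which is mapped into $U_{j+1}\cup\{\infty\}$. Let $L$ consist of $K_j$, the discs $B_z$ and $B_v$, these circles, and finitely many arcs which avoid $f_j^{-1}(\infty)$ and make the union connected. Apply Lemma \ref{lem:merg}. Each new hole either lies inside one of the small circles, or has its closure mapped into $U_j$. Apply Lemma \ref{lem:out} with $R=j$ to the holes of the second kind. Then cut a small additional hole out of each $B_z$, away from its centre. If all approximations are close enough, we obtain (i) for $j+1$, as well as (ii)--(iv). Finally, (v) follows from \eqref{eq:generic}, with a small $c$ and a M\"obius function $w$ whose pole lies in a hole; the perturbation is cut off near that pole. This completes the induction.

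Let $X$ be the domain $\bigcup_jK_j$ with the discrete set of poles removed. If $\sum\epsilon_j<1$ and the $\epsilon_j$ decrease fast enough, then by (ii) and (v) the maps $f_j$ converge to an injective holomorphic immersion $f:X\to\C^N$. Its restriction to each $K_j\cap X$ is proper, and $|f|>j-3$ on $X\cap K_{j+1}\setminus K_j$ by (iii). Hence $f$ is proper. Also $d_E\circ f<2$, so $f(X)_\infty\subset E$. By (iv), the limit set contains $E'$ and all isolated points of $E$. Multiplying $f$ by $\epsilon/2$ gives the last assertion of the theorem. \qed

\section{Proof of Theorem \ref{th:smooth}}

Suppose that $E=A_\infty$, and write $E=E_0\cup V$ as in Proposition \ref{pr:nec}. If $V=\varnothing$, then $E$ is $n$-pseudoconcave. Otherwise $E$ has real dimension $2n-2$, since $V$ is open in $E$. Closed sets of zero $(2n-1)$-dimensional Hausdorff measure are removable for subvarieties of pure dimension $n$ (Shiffman \cite{Shiffman}). So $\overline A$ is analytic, and $E$ is a complex submanifold of dimension $n-1$. Conversely, such a submanifold is the limit set of $C(E)$. It remains to prove the second part of the theorem.

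By Forn{\ae}ss \cite{Fornaess}, a neighbourhood of $\overline D$ embeds holomorphically in some $\C^M$ in such a way that $D\subset W$ and $bD\subset bW$, where $W$ is a bounded strongly convex domain with $\mathcal C^2$ boundary. Let $\nu(a)$ be the outer unit normal of $W$ at $a\in bD$. For a large parameter $k$ put
\[
\sigma_a(x)=e^{k\langle x-a,\nu(a)\rangle},\qquad |x|_k=\sqrt k\,|x|.
\]
There are constants $c,C>0$, independent of $a$ and $k$, such that
\begin{equation}\label{eq:peak}
|\sigma_a(x)|\le e^{-c|x-a|_k^2}\quad(x\in\overline D),\qquad
|\sigma_a(x)|\ge e^{-C|x-a|_k^2}\quad(x\in bD).
\end{equation}

The proof of the next lemma adapts the estimated transversality argument of Donaldson \cite{Donaldson}; see Mohsen \cite{Mohsen} for its use along real submanifolds. The essential point for us is that $\eta$ depends only on $D$.

\begin{lemma}\label{lem:peak}
There is $\eta=\eta(D)\in(0,1)$ with the following property. Let $\Gamma_x$, $x\in\overline D$, be a continuous family of Hermitian operators on $\C^N$, each of which is the identity on some $n$-dimensional subspace. Let $\Phi_x:\C^N\to\C^N$ be a continuous family of polynomial maps of degree at most $2$ with $\Phi_x(0)=0$. Given a compact set $K\subset D$ and $\epsilon>0$, there are holomorphic maps $s,g:\overline D\to\C^N$ such that
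\begin{enumerate}[\rm(a)]
\item $|s|\le1$ on $\overline D$, and $|\Gamma_xs(x)|\ge\eta$ for $x\in bD$;
\item $|g(x)-\Phi_x(s(x))|<\epsilon$ for $x\in\overline D$, and $|g|<\epsilon$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive constants $c,C,C_1$ below depend only on $D$ and its embedding. Let $\Lambda\subset bD$ be a maximal $1$-separated set for $|\cdot|_k$. A ball of radius $L\ge1$ in this norm contains at most $CL^{2M}$ points of $\Lambda$. For $a,b\in\Lambda$ and $x\in\C^M$ with $|x-a|_k\le3$ we have
\[
|\sigma_b(x)/\sigma_a(x)|=|\sigma_b(a)|\,\bigl|e^{k\langle x-a,\nu(b)-\nu(a)\rangle}\bigr|\le e^{-c|a-b|_k^2+C|a-b|_k}.
\]
Hence, for such $x$ and some $C_1\ge1$,
\begin{equation}\label{eq:sums}
\sum_{b\in\Lambda}|\sigma_b/\sigma_a|\le C_1,\qquad
\sum_{|b-a|_k\ge L}|\sigma_b/\sigma_a|\le Ce^{-cL^2}.
\end{equation}

We need the following fact, in which $p=4n-1$ and $\delta_1\in(0,1/e)$ is a small constant.

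\smallskip
\noindent$(*)$ \emph{Let $h$ be a holomorphic map from the ball of radius $3$ in $\C^M$ to $\C^n$ with $|h|\le C_1$, let $\Pi\subset\C^M$ be a real subspace of dimension $2n-1$, and let $0<\delta\le\delta_1$. Then there is $w\in\C^n$ with $|w|\le\delta$ such that $|h+w|\ge\delta|\log\delta|^{-p}$ on the unit ball of $\Pi$.}
\smallskip

Indeed, the Taylor polynomial $P$ of $h$ of degree $\ell=\lceil2|\log\delta|\rceil$ differs from $h$ by at most $C_1\delta^2$ on the unit ball. The real polynomials on $\C^n=\R^{2n}$ of degree at most $\mu$ form a space of dimension at least $\mu^{2n}/(2n)!$. Their compositions with $-P|_\Pi$ lie in a space of dimension at most $(\mu\ell+1)^{2n-1}$. So, for some $\mu\le C\ell^{2n-1}$, a nonzero such polynomial $Q$ vanishes on $-P(\Pi)$.

Normalize $Q$ so that the maximum of $|Q|$ on the closed ball of radius $\delta$ is $1$, attained at $w$. Markov's inequality on a ball, applied repeatedly, bounds the directional derivatives of order $i$ at $w$ by $(\mu^2/\delta)^i$. Thus $|Q(w+u)-Q(w)|\le e^{1/2}-1<1$ for $|u|\le\delta/(2\mu^2)$. It follows that $|P+w|\ge\delta/(2\mu^2)$ on $\Pi$, which gives $(*)$.

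For $a\in\Lambda$ let $\pi_a$ be the orthogonal projection onto an $n$-dimensional subspace on which $\Gamma_a$ is the identity. We seek $s=\sum_aw_a\sigma_a$, with $w_a$ in the range of $\pi_a$. Put
\[
h_a(u)=\pi_a(s/\sigma_a)(a+u/\sqrt k).
\]
Partition $\Lambda$ into $J=\lceil CL^{2M}\rceil$ classes, possibly empty, each of which is $L$-separated. Define
\[
\gamma_j=\delta_j|\log\delta_j|^{-p},\qquad \delta_{j+1}=\gamma_j/(4C_1).
\]
This recursion gives $|\log\delta_j|\le Cj^2$. We may therefore fix $L$, independently of $k$, so large that the second bound in \eqref{eq:sums} is at most $\gamma_j/(4\delta_j)$ for all $j\le J$.

Choose the coefficients one class at a time. For $a$ in the $j$th class, apply $(*)$ with $\delta=\delta_j$ and $\Pi=T_abD$ to the part of $h_a$ contributed by the earlier classes, and take $w_a=w$. By \eqref{eq:sums}, the other members of the same class change $h_a$ by at most $\gamma_j/4$. All later classes together change it by at most $C_1\delta_{j+1}=\gamma_j/4$. In the end, $|h_a|\ge\gamma_J/2$ on the unit ball of $T_abD$ for every $a\in\Lambda$.

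Each $x\in bD$ satisfies $|x-a|_k\le1$ for some $a\in\Lambda$, and then $\sqrt k(x-a)$ is within $C/\sqrt k$ of that unit ball. For large $k$, Cauchy's estimates and \eqref{eq:peak} give
\[
|\Gamma_as(x)|\ge|\pi_as(x)|\ge e^{-C}\gamma_J/4 .
\]
We have $|s|\le C$ on $\overline D$, and $\Gamma_x-\Gamma_a\to0$ uniformly as $k\to\infty$. Dividing all $w_a$ by a constant yields (a), with $\eta$ depending only on $D$.

Finally, write $\Phi_x(t)=\Phi'_xt+\Phi''_x(t,t)$, with $\Phi'_x$ linear and $\Phi''_x$ bilinear, and set
\[
g(x)=\sum_{a\in\Lambda}\sigma_a(x)\bigl(\Phi'_aw_a+\Phi''_a(w_a,s(x))\bigr).
\]
If $\omega$ is a bounded modulus of continuity for the coefficients of $\Phi$, then $|g(x)-\Phi_x(s(x))|\le C\sum_a|\sigma_a(x)|\,\omega(|x-a|)$. By \eqref{eq:peak}, as $k\to\infty$ this tends to $0$ uniformly on $\overline D$, and $\sum_a|\sigma_a|$ tends to $0$ uniformly on $K$. This proves (b).
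\end{proof}

Assume now that $E$ is $n$-pseudoconcave, and write $d=d_E$. By the tubular neighbourhood theorem and homogeneity, there is $R_0>4$ such that $d$ is smooth on $\{0<d<3,\ |z|>R_0-1\}$, and each point $z$ of this set has a unique nearest point $y\in C(E)\setminus\{0\}$, depending smoothly on $z$.

\begin{lemma}\label{lem:levi}
Let $R_1>R_0$, $\kappa>0$, and $Y=\{d\le2,\ R_0\le|z|\le R_1\}$. There are $r_0>0$ and a continuous family of maps $\Psi_z=\Gamma_z+Q_z:\C^N\to z^\perp$, $z\in Y$, such that $\Gamma_z$ is a Hermitian operator of norm at most $1$ which is the identity on some $n$-dimensional subspace, $Q_z$ is a homogeneous quadratic map, and
\begin{equation}\label{eq:d}
d(z+\Psi_z(t))\le\max\{d(z),3/2\}+2\kappa|t|^2\quad\text{for }|t|\le r_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in Y$ with $d(z)>0$, and write $z=y+b$, where $y$ is the nearest point of $C(E)$. Then $b\perp y$, and $e=b/|b|$ is the gradient of $d$. Thus
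\begin{equation}\label{eq:taylor}
d(z+w)=d(z)+\re\langle w,e\rangle+\re q_z(w)+\mathcal L_z(w)+o(|w|^2),
\end{equation}
where $q_z$ is a holomorphic quadratic form and $\mathcal L_z$ is the Levi form. Put $T_z=\{y,b\}^\perp\subset z^\perp$. This space has dimension $N-2$.

We claim that $\mathcal L_z|_{T_z}$ has at least $n$ nonpositive eigenvalues. Otherwise it has at least $N-1-n$ positive ones. For large $\lambda$, the Levi form of $e^{\lambda d}$ on the hyperplane $z+y^\perp$ then has at least $N-n$ positive eigenvalues at $z$. However, the set $b+\bigl(C(E)\cap(y+y^\perp)\bigr)$ is $n$-pseudoconcave in this hyperplane, and on it $d\le|b|$, with equality at $z$. This contradiction proves the claim.

Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\kappa,\infty)$. Apply $\chi$ to the Hermitian operator representing $\mathcal L_z|_{T_z}$, and extend the result by zero on $T_z^\perp$. This gives an operator $A_z$ depending continuously on $z$. It is the identity on a subspace of dimension at least $n$, and $\mathcal L_z(A_zt)\le\kappa|t|^2$.

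The vector $e_z'=e-|b||y|^{-2}y$ satisfies $e'_z\perp z$ and $\langle e'_z,e\rangle=1$. Let $P_z$ be the orthogonal projection onto $z^\perp$. Choose a continuous function $\theta:Y\to[0,1]$ which equals $0$ where $d\le1/2$ and $1$ where $d\ge1$. Define
\[
\Gamma_z=\theta(z)A_z+(1-\theta(z))P_z,\qquad Q_z(t)=-\theta(z)\,q_z(A_zt)\,e'_z .
\]
Where $d(z)\ge1$, substitution in \eqref{eq:taylor} gives $d(z+\Psi_z(t))\le d(z)+\kappa|t|^2+o(|t|^2)$, uniformly in $z$. Where $d(z)<1$, the left side of \eqref{eq:d} is less than $3/2$ for small $t$.
\end{proof}

Put $O_j=\{d<2,\ |z|>R_0+j\}$ for $j\ge0$.

\begin{lemma}\label{lem:lift}
Given a holomorphic map $f:\overline D\to O_0$, a compact set $K\subset D$, and $\epsilon>0$, there is a holomorphic map $\tilde f:\overline D\to O_0$ such that $|\tilde f-f|<\epsilon$ on $K$, $|\tilde f|>|f|-\epsilon$ on $\overline D$, and $|\tilde f|^2>|f|^2+1$ on $bD$.
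\end{lemma}

\begin{proof}
Set $\beta=16/\eta^2$ and $d_0=\max\{3/2,\max d\circ f\}<2$. Apply Lemma \ref{lem:levi} with $R_1^2=\max|f|^2+5\beta$ and $\kappa=(2-d_0)/(3\beta)$. Choose an integer $m$ so large that $r=\sqrt{\beta/m}$ satisfies $r\le r_0$, and $|Q_z(t)|\le\eta r/2$ for $z\in Y$ and $|t|\le r$.

Apply Lemma \ref{lem:peak} to the families $\Gamma_{f(x)}$ and $\Phi_x(t)=\Psi_{f(x)}(rt)$. The holomorphic map $f+g$ is as close as we wish to $f$ on $K$, and to $F(x)=f(x)+\Phi_x(s(x))$ on $\overline D$. Since $\Psi_z$ takes values in $z^\perp$, we have
\[
|f|^2\le|F|^2\le|f|^2+4r^2,\qquad d\circ F\le\max\{d\circ f,3/2\}+2\kappa r^2
\]
on $\overline D$, and $|F|^2\ge|f|^2+\eta^2r^2/4$ on $bD$.

Replace $f$ by $f+g$ and repeat, making $m$ steps in all. Up to errors which can be made arbitrarily small, $|f|^2$ does not decrease and grows by at most $4\beta$, while $d\circ f$ stays below $d_0+2\kappa\beta<2$. All the maps therefore have values in $Y\cap O_0$, so every step is possible. On $bD$ the total increase of $|f|^2$ is at least $\eta^2\beta/4=4$, less the errors.
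\end{proof}

To reach all of $E$, we move boundary points along paths. Let $a\in bD$, and let $\gamma$ be a path starting at $f(a)$. Approximate $\gamma-f(a)$ on $[0,1]$ by a polynomial map $P$ with $P(0)=0$. By approximating a Riemann map, choose a polynomial $\psi$ with $\psi(0)=0$ and $\psi(1)=1$ which sends $\overline\D$ into a thin neighbourhood of $[0,1]$. For large $k$ the map
\begin{equation}\label{eq:path}
f+P\circ\psi\circ\sigma_a
\end{equation}
is close to $f$ outside a prescribed small neighbourhood of $a$ in $\overline D$. It sends that neighbourhood close to $\gamma$, and it sends $a$ close to $\gamma(1)$.

Each $O_j$ is connected. Indeed, its points can be joined to $C(E)$ as in Section 3, and $E$ is connected. Choose finite sets $Z_j\subset C(E)\cap O_j$ whose directions are $2^{-j}$-dense in $E$. We construct holomorphic maps $f_j:\overline D\to O_0$ and compact sets $K_j$ exhausting $D$, with $f_j(\overline{D\setminus K_j})\subset O_j$. Start with a constant map $f_0$ and $K_0=\varnothing$.

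Given $f_j$, use \eqref{eq:path} at finitely many distinct boundary points, with paths in $O_j$, to obtain a map which comes within distance $1$ of every point of $Z_j$ on a finite set $F_j\subset D$. Then apply Lemma \ref{lem:lift} finitely many times, approximating on $K_j\cup F_j$, until $bD$ is mapped into $O_{j+1}$. If $N\ge2n$ or $N>2n$, a further small perturbation makes the map an immersion or an embedding of $\overline D$, respectively \cite[Corollary 8.9.3]{F17}. The resulting map $f_{j+1}$ can be taken arbitrarily close to $f_j$ on $K_j$, and it still sends $\overline{D\setminus K_j}$ into $O_j$. Choose a large $K_{j+1}$, containing $K_j\cup F_j$ in its interior, such that $f_{j+1}(\overline{D\setminus K_{j+1}})\subset O_{j+1}$.

If the approximations are close enough, the limit $f:D\to\C^N$ exists and is an immersion or an embedding in the stated cases. It satisfies $d\circ f\le2$, and $|f|>R_0+j-1$ on $K_{j+1}\setminus K_j$. Its image comes within distance $2$ of every point of every $Z_j$. Thus $f$ is proper and $f(D)_\infty=E$. Rescaling gives $d\circ f<\epsilon$. \qed

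\section{Proof of Theorem \ref{th:nonlocal}}

In this section, limit sets are those of closed subvarieties of pure dimension $n$.

\smallskip
\noindent\emph{The case $n\ge3$.} Put $c=N-n\ge2$. In an affine chart of $H$ with coordinates $(x,w,u)\in\C^3\times\C^{c-1}\times\C^{n-3}$, consider the compact oriented manifold
\[
\Sigma=\{|x_1|=|x_2|=|x_3|=|w|=1,\ u=0\}
\]
of real dimension $2c$. Let $\Omega$ be its neighbourhood on which all the numbers $\bigl||x_i|-1\bigr|$, $\bigl||w|-1\bigr|$ and $|u_i|$ are less than $\epsilon$.

The compact set $E_1=H\setminus\Omega$ is a union of hyperplanes and of the $n$-planes $\{w=\mathrm{const}\}$ which it contains. Hence it is a union of projective $n$-planes. Choose such planes $\Pi_j\subset E_1$ and unit vectors $e_j\in C(\Pi_j)$ whose directions accumulate at every point of $E_1$. The affine $n$-planes $C(\Pi_j)\cap\{\langle z,e_j\rangle=j\}$ form a locally finite family, and their union has limit set $E_1$.

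The linear map $(x_1+ix_2,\ x_3+iw_1,\ w_2,\dots,w_{c-1})$ into $\C^c$ is an isomorphism on the tangent space of $\Sigma$ at the point $x=(1,1,1)$, $w=(1,0,\dots,0)$. By Sard's theorem one of its fibres $\Lambda$, an affine $(n-1)$-plane, meets $\Sigma$ transversely in a nonempty finite set. Fix a point $q$ of this set. For small $\epsilon$, the set $\Lambda\cap\overline\Omega$ splits into disjoint compact pieces, one near each point of $\Lambda\cap\Sigma$. Let $V$ be the piece near $q$, and put $E=E_1\cup V$. Near $V$ this set agrees with $E_1\cup\overline\Lambda$, and elsewhere it agrees with $E_1$. Both are limit sets.

Suppose that $E=A_\infty$. By the Remmert--Stein theorem, $\overline A$ is analytic in the manifold $\CP^N\setminus E_1=\C^N\cup\Omega$. It meets $\Sigma$ only at $q$. A small disc in $\Sigma$ about $q$ can be deformed in $H$, keeping its boundary off $\Lambda$, to a complex $c$-dimensional disc transverse to $\Lambda$, possibly with reversed orientation. The complex disc has positive intersection number with $\overline A$. Hence $\overline A\cdot\Sigma\ne0$. On the other hand, $\Sigma$ lies in an affine chart of $H$, so it can be deformed within $\C^N\cup\Omega$ into $\C^N$, where it is null-homologous. This is a contradiction.

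\smallskip
\noindent\emph{The case $n=2$.} Let $Y\subset\CP^3\subset H$ be a smooth quadric surface, and let $\ell\subset Y$ be a line. Since $\dim H\ge4$, there are pairwise disjoint lines $\ell_j\subset H\setminus Y$ converging to $\ell$. Put $E=Y\cup\bigcup_j\ell_j$.

Near $\ell_j$, the set $E$ agrees with the limit set of $C(\ell_j)$. Given $p\in Y$, choose a line $\ell'\subset Y$ of the other ruling which misses $p$, and a linear form $\lambda$ cutting out $\ell\cup\ell'$ on $Y$. Choose $g_j\in GL_N(\C)$ tending to the identity with $g_j\ell=\ell_j$. In homogeneous coordinates $[z:t]$ with $H=\{t=0\}$, the surfaces
\[
Y_j=\{[g_jz:\lambda(z)/j]:[z]\in Y\}
\]
converge to $Y$ and meet $H$ in $\ell_j\cup g_j\ell'$. The union of their affine parts for $j\ge j_0$ is a closed subvariety with limit set $Y\cup\bigcup_{j\ge j_0}(\ell_j\cup g_j\ell')$. For large $j_0$ this agrees with $E$ near $p$.

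Suppose that $E=A_\infty$. By the Remmert--Stein theorem, $\overline A$ is analytic near each $\ell_j$. So some irreducible component $A_j$ of $A$ has a limit point on $\ell_j$. A connected normal Stein space of dimension at least $2$ has only one end, by the Hartogs extension theorem. Applying this to the normalization of $A_j$ shows that $(A_j)_\infty$ is connected. Since $\ell_j$ is open and closed in $E$, the closure $\overline{A_j}$ is an algebraic surface with $\overline{A_j}\cap H=\ell_j$.

Let $W$ be a tubular neighbourhood of $Y$ in $\CP^N$. Cover $E$ by two disjoint open sets $W_1\subset W$ and $W_2$, where $W_1$ contains $Y$ and all but finitely many $\ell_j$. The compact set $A\setminus(W_1\cup W_2)$ meets only finitely many components of $A$. By connectedness, $\overline{A_j}\subset W_1$ for large $j$. Thus $[\overline{A_j}]=k[Y]$ in $H_4(W;\mathbb Z)$ for some integer $k$. Taking the cap product with the hyperplane class gives
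\[
k'[\ell]=k\bigl([\ell]+[\ell']\bigr)\quad\text{in }H_2(W;\mathbb Z)=H_2(Y;\mathbb Z),
\]
where $k'=\deg\overline{A_j}>0$. This is impossible, since $[\ell]$ and $[\ell']$ form a basis of this group. \qed

\end{document}
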